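\documentclass[letterpaper,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Direct scattering transform: catching every soliton with logarithmic precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard direct scattering transform amplifies a small error in a soliton eigenvalue exponentially in the size $L$ of the computational domain.
The number of digits needed for soliton positions and phases therefore grows linearly with $L$.
For the focusing nonlinear Schr\"odinger equation we prove that logarithmically many digits suffice.
We first obtain sharp perturbation bounds for eigenvalues and norming constants, which involve neither $L$ nor the norm of the wave field.
We then give a linear-time algorithm that turns an approximate eigenvalue into a norming constant and is backward stable without any assumption on the spectrum.
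Finally, we show that weak local noise makes all solitons resolved by the grid polynomially well conditioned, however numerous and dense they are.
For an arbitrary wave field, the scattering data of all these solitons can thus be computed, for one nearby field, in polynomial time with logarithmic precision.
\end{abstract}

\maketitle

{\it Introduction}. --
The inverse scattering transform decomposes a solution of an integrable equation into solitons and dispersive waves \cite{ZS,NMPZ}.
For a measured or simulated wave field this decomposition is found by the numerical {\it direct scattering transform} (DST), usually by multiplying transfer matrices across a domain $[-L,L]$ \cite{BO}.
Each soliton is described by an eigenvalue $\zeta_k=\xi_k+i\eta_k$ and a {\it norming constant}, which fixes its position and phase.
The norming constant is much the harder of the two to obtain.

Gelash and Mullyadzhanov \cite{GM} explained why.
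For a truncated $N$-soliton field they showed that an error in $\zeta_k$ enters the norming constant multiplied by $e^{2(\eta_k-\eta_{min})L}$.
They concluded that these {\it anomalous errors} call for high-precision arithmetic, and they expected the same for fields with continuous spectrum.
This remedy is still in use: the recent dark-soliton DST of Ref.~\cite{MDG} works with 100 digits.

The main alternative is to integrate from both ends and match the two solutions at an interior point \cite{HK,Aref,VPSC,LW}.
A fixed matching point can fail, and adaptive choices have been proposed \cite{Vaibhav,PW}.
These methods are supported by numerical tests, but we know of no error bound for them that holds for general fields.
The floating-point stability theorem of Ref.~\cite{NY} concerns the inverse transform in the absence of solitons.

In this work we supply such bounds.
Theorem~1 gives the exact worst-case sensitivity of a soliton, and a Proposition extends the anomalous errors to general fields.
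Theorem~2 removes these errors by propagating a disc of directions in place of a single solution.
Theorem~3 shows that after a small random perturbation logarithmic precision serves all solitons at once.
Our model is the focusing nonlinear Schr\"odinger equation (NLSE),
\begin{equation}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0 .
\end{equation}
All proofs are in the Supplementary materials.
The letters $C$ and $c$ denote large and small positive absolute constants, which may change from line to line.

{\it The scattering problem}. --
We write the Zakharov--Shabat system as
\begin{equation}\label{ZSs}
\Phi_x=Q\Phi,\qquad Q=-i\zeta\sigma_3+U,\qquad
U=\begin{pmatrix} i\nu&\psi\\-\psi^*&-i\nu\end{pmatrix}\in su(2),
\end{equation}
with $\zeta=\xi+i\eta$ and $\|U\|_1=\int\|U(x)\|dx<\infty$.
Matrix norms are operator norms.
Let $\Phi\sim e^{-i\zeta x}e_1$ as $x\to-\infty$ and $X\sim e^{i\zeta x}e_2$ as $x\to+\infty$ be the Jost solutions, and let $a(\zeta)=\det(\Phi,X)$.
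The eigenvalues $\zeta_k$ are the zeros of $a$ with $\eta>0$.
At a zero of $a$ we have $\Phi=b_kX$, and at a simple zero we put $\rho_k=b_k/a'(\zeta_k)$.
We call both $b_k$ and $\rho_k$ norming constants.

The NLSE corresponds to $\nu=0$, and a real $\nu$ is only a phase modulation.
Indeed, with $\theta=-2\int_{-\infty}^x\nu$, the substitution $\Phi\to e^{i\theta\sigma_3/2}\Phi$ turns (\ref{ZSs}) into the problem for the NLSE field $e^{i\theta}\psi$.
It multiplies $a$ by $e^{i\theta(\infty)/2}$ and $b_k$ by $e^{-i\theta(\infty)/2}$.
Hence a potential within distance $W$ of an NLSE field $\psi$ represents an NLSE field within $W(1+2\|\psi\|_1)$ of $\psi$ in $L^1$.

To a simple eigenvalue we attach two numbers,
\begin{equation}
s_k=2\eta_k|a'(\zeta_k)|\in(0,1],\qquad y_k=\frac{\ln|b_k|}{2\eta_k}.
\end{equation}
The first measures how well the soliton is separated from the rest of the spectrum.
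For an $N$-soliton field, $s_k=\prod_{j\ne k}|\zeta_k-\zeta_j|/|\zeta_k-\zeta_j^*|$.
The second is the soliton position, and the argument of the unimodular number $b_ke^{2i\zeta_ky_k}$ is its phase.

{\it Perturbation and truncation of the wave field}. --
We first determine how sensitive the scattering data are, independently of any algorithm.
A tilde marks the quantities of a perturbed potential $\tilde U$.

\medskip\noindent{\bf Theorem 1.}
{\it Let $\zeta_k$ be a simple eigenvalue of $U$, and let $W=\|\tilde U-U\|_1\le s_k^2/20$.
Then $\tilde U$ has exactly one eigenvalue $\tilde\zeta$, counted with multiplicity, in the disc $|\zeta-\zeta_k|<\frac12s_k|\zeta-\zeta_k^*|$, and
\begin{equation}\label{T1}
\frac{|\tilde\zeta-\zeta_k|}{\eta_k}\le\frac{5W}{s_k},\qquad
\left|\frac{\tilde b\,e^{2i\tilde\zeta y_k}}{b_ke^{2i\zeta_ky_k}}-1\right|\le\frac{18W}{s_k},\qquad
\left|\frac{\tilde\rho\,e^{2i\tilde\zeta y_k}}{\rho_ke^{2i\zeta_ky_k}}-1\right|\le\frac{CW}{s_k^2}.
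\end{equation}
None of the powers of $s_k$, in the hypothesis or in (\ref{T1}), can be improved.}
\medskip

The modulus of the second ratio is $e^{2\tilde\eta(\tilde y-y_k)}$, so this ratio controls both the position and the phase.
In the worst case they are no more sensitive than the eigenvalue, while $\rho_k$ loses one more factor of $s_k$.
Truncation to $[-L,L]$ is the case $W=\int_{|x|>L}|\psi|dx$.
The truncated data therefore converge for every integrable field, at least as fast as its tails decay.

{\it Anomalous errors}. --
The standard DST evaluates $b_{tr}(\zeta)=e^{-i\zeta L}\Phi_2(L,\zeta)$ for the truncated field at an approximate eigenvalue.
To first order, the error of that eigenvalue is multiplied by $b_{tr}'$.

\medskip\noindent{\bf Proposition.}
{\it Let $\psi\in L^1$ have a simple eigenvalue $\zeta_k$, and let $\zeta_L=\xi_L+i\eta_L\to\zeta_k$ be the eigenvalue of the truncated field.
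If $\int_0^\infty|\psi|e^{2\eta x}dx=\infty$ for some $\eta<\eta_k$, then as $L\to\infty$
\begin{equation}\label{anom}
b_{tr}'(\zeta_L)=-a'(\zeta_k)\int_0^L\psi^*e^{-2i\zeta_Lx}dx+o\Big(\int_0^L|\psi|e^{2\eta_Lx}dx\Big).
\end{equation}
In particular, if $\psi\sim\psi_\infty x^{-\lambda}e^{-2\mu x+i\omega x}$ as $x\to+\infty$, with $\psi_\infty\neq0$, real $\lambda,\omega$ and $0\le\mu<\eta_k$, then $L^{-1}\ln|b'_{tr}(\zeta_L)|\to2(\eta_k-\mu)$.}
\medskip

An $N$-soliton field with a single lowest eigenvalue has $\mu=\eta_{min}$, which returns the rate of Ref.~\cite{GM}.
An algebraically decaying tail has $\mu=0$, and then even the weakest soliton is affected.
By Theorem~1 this growth belongs to the method and not to the problem.

{\it Numerical discretization and the disc sweep}. --
From now on $U$ is supported in $[-L,L]$, so that $a$ is entire.
We divide the domain into $M$ cells of length $h=2L/M$ and let $T_j(\zeta)$ be the exact transfer matrix of cell $j$, with $\det T_j=1$.
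Any numerical scheme may be used.
We denote by $\tau$ a bound on both its error in $T_j^{\pm1}$ and the unit roundoff.
Elementary functions are assumed accurate to rounding, and exponents are stored separately so that no overflow or underflow occurs.

Matching at one point is not always possible.
There are fields, and values of $\zeta$ exponentially close to an eigenvalue, for which the angle between $\Phi$ and $X$ is of order one at every $x$ (Supplementary materials, C).
We therefore let the mismatch be shared among all cells.

The direction of a vector $f\in\mathbb C^2$ is the point $\mathbf n(f)=f^\dagger\bm\sigma f/|f|^2$ of the unit sphere, where $\bm\sigma$ are the Pauli matrices.
Each $T_j$ acts on this sphere as a M\"obius map and sends discs to discs.
Given $\zeta$ and a tolerance $\varepsilon$, the {\it disc sweep} has three steps.
\begin{enumerate}
\item Start from the point $D_0=\{\mathbf n(e_1)\}$.
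Let $D_j$ be the disc $T_jD_{j-1}$ with its angular radius increased by $2\varepsilon$.
Once the radius reaches $\pi$, the disc is the whole sphere.
\item Reject $\zeta$ if $\mathbf n(e_2)\notin D_M$.
\item Otherwise put $f_M=e_2$.
For $j=M,\dots,1$, obtain $f_{j-1}$ by turning $T_j^{-1}f_j$ just enough for its direction to enter $D_{j-1}$.
Then $f_0$ is parallel to $e_1$, and the output is $\hat b=1/(f_0)_1$.
\end{enumerate}
The explicit formulas are (\ref{image}) and (\ref{clip}) below, and the cost is $O(M)$ operations.
The idea of enclosing iterates in discs comes from circular arithmetic \cite{GH}.
Two-sided methods with guarantees are known for real symmetric tridiagonal matrices \cite{God,PD}, whereas (\ref{ZSs}) is not self-adjoint.

\medskip\noindent{\bf Theorem 2.}
{\it Let $h|\eta|\le1$ and $C\tau\le\varepsilon\le c$. The following holds in floating-point arithmetic.

(a) The sweep accepts $\zeta$ if some potential $U'$ supported in $[-L,L]$ has a zero $\zeta'$ of its coefficient $a$ with $h|\zeta-\zeta'|+\int_{{\rm cell}\,j}\|U-U'\|dx\le c\varepsilon$ for all $j$.
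It also accepts $\zeta$ if $(T'_M\cdots T'_1)_{11}=0$ for some matrices with $\|T_j'-T_j(\zeta)\|\le c\varepsilon$.

(b) If the sweep accepts $\zeta$, there is a potential $\tilde U$ supported in $[-L,L]$ such that
\begin{equation}\label{T2}
\|\tilde U-U\|_1\le CM\varepsilon,\qquad \tilde a(\zeta)=0,\qquad |\ln(\tilde b/\hat b)|\le CM\varepsilon .
\end{equation}}

The zeros need not be simple or separated, and the constants do not depend on the field.
The eigenvalue may come from a different scheme, which is the hybrid situation that Ref.~\cite{GM} warns about.
Theorems 1 and 2 together give a forward bound.

\medskip\noindent{\bf Corollary 1.}
{\it Let $\zeta_k$ be simple, $|\zeta-\zeta_k|\le d\le s_k\eta_k/2$ and $h\eta\le1$.
Take $\varepsilon=C(hd+\tau)$ and suppose $Ld+M\tau\le cs_k^2$.
Then $\zeta$ is accepted and
\begin{equation}\label{C1}
\left|\frac{\hat b\,e^{2i\zeta y_k}}{b_ke^{2i\zeta_ky_k}}-1\right|\le C\,\frac{Ld+M\tau}{s_k}.
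\end{equation}}

The amplification $e^{2(\eta_k-\eta_{min})L}$ of the eigenvalue error has become $CL/s_k$.

{\it Dense soliton ensembles}. --
Two difficulties remain.
In a dense $N$-soliton field $s_k$ can be exponentially small in $N$, and Theorem~2 may use a different nearby field for each soliton.
Weak noise removes both.
Suppose that $\nu=0$ and that the grid resolves the field, $\int_{{\rm cell}\,j}|\psi|dx\le1/40$.
For $0<\gamma\le1/40$ put
\begin{equation}\label{noise}
U_\gamma=U+\frac\gamma h Z_j\quad\text{on cell }j ,
\end{equation}
where the $Z_j$ are independent and uniform in the unit ball of $su(2)$.
This is additive noise together with phase jitter, and $\|U_\gamma-U\|_1\le M\gamma$.
In the rest of this section $a$, $\zeta_k$, $b_k$ and $\rho_k$ refer to $U_\gamma$, and $\Omega=\{h|\zeta|\le1/20\}$.

\medskip\noindent{\bf Theorem 3.}
{\it Let $0<p<1$ and $K=CM^{14}\gamma^{-8}p^{-3}$. For every such field, the following holds with probability at least $1-p$.

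(a) Every zero of $a$ in $\Omega$ is simple and lies at distance at least $1/(Kh)$ from all other zeros.

(b) Let $\tilde U$ be supported in $[-L,L]$, with $W=\|\tilde U-U_\gamma\|_1\le1/K$.
Then every zero $\tilde\zeta\in\Omega$ of $\tilde a$ can be paired with a zero $\zeta_k$ of $a$, and every zero $\zeta_k\in\Omega$ with a zero $\tilde\zeta$, so that
\begin{equation}\label{T3}
h|\tilde\zeta-\zeta_k|\le KW,\qquad|\tilde b/b_k-1|\le KW .
\end{equation}}

Neither $s_k$ nor $\eta_k$ appears in $K$.
Regularization by noise is known for matrix eigenproblems as pseudospectral shattering \cite{BGKS,SSZ}.
There the noise couples arbitrary pairs of indices, and diagonal noise is not enough in general \cite{EKN}.
Here the noise must be local in order to give a wave field.
We must also control $b_k$, which is a ratio of exponentially small tails of the eigenfunction.
The proof uses analogues of the Wegner and Minami estimates.
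As in Klopp's work on self-adjoint one-dimensional operators \cite{Klopp}, the second follows from the first by the independence of disjoint intervals.

\medskip\noindent{\bf Corollary 2.}
{\it Let $\psi$ be as above and constant on each cell, and let $0<\Delta\le1/10$.
There is an algorithm that uses
\begin{equation}
O\Big(\log\frac{M}{\gamma p\Delta}\Big)\ \text{bits of precision}
\end{equation}
and time polynomial in $M/(\gamma p)$ and $\log(1/\Delta)$, and has the following property with probability at least $1-p$.
It lists distinct zeros of $a$ for the single potential $U_\gamma$, including all those with $h|\zeta_k|\le1/40$.
For each it returns $h\zeta_k$ with error at most $\Delta$, and $b_k$ and $\rho_k$ with relative error at most $\Delta$.}
\medskip

The same holds for a general $\psi$ if the scheme reaches the accuracy $\tau=c\Delta^2/(MK^2)$.
Some perturbation of the field cannot be avoided, because $\rho_k$ is unbounded near a double eigenvalue.

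{\it Conclusions}. --
Anomalous errors occur well beyond $N$-soliton fields, but they are not inherent in the DST.
The worst-case sensitivity of a soliton is set by $s_k$, and the disc sweep reaches it up to a factor linear in the size of the grid.
For an arbitrary field, all solitons of a nearby field that the grid resolves can be found with a number of digits logarithmic in $M$.
The exponents in $K$ are crude, and the global search in Corollary~2 is a complexity bound rather than a practical method.
The practical part is the $O(M)$ sweep, which has not been tested numerically here.
We have not determined whether the phase component of the noise (\ref{noise}) can be dropped.

\section*{Supplementary materials}

{\it A. Proof of Theorem 1}. --
Put $u=e^{i\zeta x}\Phi$ and $v=e^{-i\zeta x}X$, so that $a=\det(u,v)$.
Since $U$ is anti-Hermitian,
\begin{equation}
\partial_x|u|^2=-4\eta|u_2|^2,\qquad \partial_x|v|^2=4\eta|v_1|^2 .
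\end{equation}
For $\eta>0$ the equation for $u$ is thus contractive to the right, and that for $v$ to the left.
In particular $|u|,|v|,|a|\le1$.
Duhamel's formula and the identity $\partial_x\det(\tilde u,v)=\det((\tilde U-U)\tilde u,v)$ give
\begin{equation}\label{duh}
|\tilde u-u|\le W,\qquad|\tilde v-v|\le W,\qquad|\tilde a-a|\le W\sup_x|\tilde u||v|\le W .
\end{equation}

We use the variable $w=(\zeta-\zeta_k)/(\zeta-\zeta_k^*)$ in the unit disc and write $s=s_k$, $y=y_k$.
Then $a(0)=0$ and $|a_w(0)|=s$.
The Schwarz--Pick lemma applied to $a/w$ gives
\begin{equation}\label{SP}
|a(w)|\ge|w|(s-|w|).
\end{equation}
The Schwarz lemma also gives $|u(x,w)-u(x,0)|\le2|w|$, and Cauchy's estimate gives $|u_w(x,0)|\le1$. The same bounds hold for $v$.

At $x=y$ and $w=0$ we have $u=\beta v$, where $\beta=b_ke^{2i\zeta_ky}$ is unimodular.
Let $m\le1$ be the common length of these two vectors.
From $a_w=\det(u_w,v)+\det(u,v_w)$ we obtain
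\begin{equation}
s\le2m .
\end{equation}
For $x\ge y$, monotonicity gives $|\tilde u(x,w)|\le|\tilde u(y,w)|\le m+W+2|w|$.
For $x\le y$, it gives $|v(x,w)|\le m+2|w|$.
So (\ref{duh}) improves to
\begin{equation}
|\tilde a(w)-a(w)|\le W(m+W+2|w|).
\end{equation}

Assume $W>0$ and put $r=2Wm/s$. Then $r\le sm/10$ and $W\le m/10$.
On $|w|=r$ we have $|a|\ge1.8\,Wm$ and $|\tilde a-a|\le1.3\,Wm$.
On $|w|=s/2$ we have $|a|\ge s^2/4>W$.
By Rouch\'e's theorem $\tilde a$ has exactly one zero $\tilde w$ in $|w|<s/2$, and $|\tilde w|<r$.
Hence $|\tilde\zeta-\zeta_k|\le2\eta_kr/(1-r)\le5\eta_kW/s$.

At $x=y$ and $w=\tilde w$ we have $\tilde u=\tilde\beta\tilde v$, where $\tilde\beta=\tilde be^{2i\tilde\zeta y}$.
The vectors $\tilde u,\tilde v$ differ from $u(y,0),v(y,0)$ by at most $E=W+2r\le6mW/s\le0.3\,m$.
Since $(\tilde\beta-\beta)\tilde v=(\tilde u-u)-\beta(\tilde v-v)$,
\begin{equation}
|\tilde\beta-\beta|\le\frac{2E}{m-E}\le\frac{18W}{s}.
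\end{equation}
Finally, Cauchy's estimates give
\begin{equation}
|\tilde a_w(\tilde w)-a_w(0)|\le\frac{W}{1-r}+\frac{2r}{(1-r)^2}\le\frac{7W}{s}\le0.35\,s .
\end{equation}
As $\tilde a'(\tilde\zeta)/a'(\zeta_k)=(1-\tilde w)^2\tilde a_w(\tilde w)/a_w(0)$, the third bound in (\ref{T1}) follows.

For sharpness take the two-soliton field with $\zeta_{1,2}=i(1\mp d)/2$ and $b_1=b_2=-e^{-1}$, where $0<d\le1/2$.
Two dressing steps \cite{NMPZ} give the real field $\psi=-2\chi_x$.
Here $\tan\chi=\frac{\eta_2+\eta_1}{\eta_2-\eta_1}\tan(\alpha_2-\alpha_1)$ and $\tan\alpha_j=-b_je^{-2\eta_jx}$, that is,
\begin{equation}
\psi_d(x)=2\,\partial_x\arctan\frac{\sinh(dx)}{d\cosh(x+1)} .
\end{equation}
This expression is smooth in $d^2$, and its derivative in $d^2$ is at most $C(1+|x|)^3e^{-|x|/2}$ in modulus.
Hence $\|\psi_d-\psi_{d'}\|_1\le C|d^2-d'^2|$.
For the second soliton $s_2=d$, $y_2=-1/(1+d)$ and $\rho_2=i(1+d)b_2/d$.

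Change $d$ by a small $\delta d$, so that $W\le Cd\,|\delta d|$.
To first order the three left-hand sides in (\ref{T1}) are
\begin{equation}
\frac{|\delta d|}{1+d},\qquad\frac{|\delta d|}{1+d},\qquad\frac{(1-d)|\delta d|}{d(1+d)} .
\end{equation}
They are at least $cW/s_2$, $cW/s_2$ and $cW/s_2^2$.
The field $\psi_0$ has a double eigenvalue and lies within $Cs_2^2$ of $\psi_d$, so the hypothesis is sharp as well. $\square$

\medskip
{\it B. Proof of the Proposition}. --
Let $u$ belong to the truncated field.
Integrating $\partial_x(e^{-2i\zeta x}u_2)=-\psi^*e^{-2i\zeta x}u_1$ and differentiating in $\zeta$, we get
\begin{equation}
b_{tr}'(\zeta)=-\int_{-L}^L\psi^*e^{-2i\zeta x}\,(\partial_\zeta u_1-2ixu_1)\,dx .
\end{equation}
Set $\zeta=\zeta_L$.
Since $|u_1|\le1$ and $|\partial_\zeta u_1|\le1/\eta_L$, the part $x\le x_0$ of the integral is bounded uniformly in $L$ for each fixed $x_0$.

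For $x\le L$, the function $u_1(x,\cdot)$ is the coefficient $a$ of the field restricted to $[-L,x]$.
By (\ref{duh}) and Cauchy's estimate, $\partial_\zeta u_1(x,\zeta_L)\to a'(\zeta_k)$ as $x,L\to\infty$.
Also $|u(x,\zeta_L)|\le|b_{tr}(\zeta_L)|e^{-2\eta_Lx}$, and $b_{tr}(\zeta_L)\to b_k$ by Theorem~1, so $xu_1\to0$.
The integral in the error term of (\ref{anom}) diverges and absorbs all bounded terms. This proves (\ref{anom}).

For the stated tails, the first integral in (\ref{anom}) equals $\psi^*(L)e^{-2i\zeta_LL}[(-2i\zeta_k-2\mu-i\omega)^{-1}+o(1)]$.
The second is $O(|\psi(L)|e^{2\eta_LL})$, and the rate follows. $\square$

\medskip
{\it C. Proof of Theorem 2 and Corollary 1}. --
We begin with the example in which one-point matching fails.
Let $T$ be the transfer matrix of a compactly supported field with a simple eigenvalue $\zeta_0$.
At $\zeta_0$ we have $T_{11}=0$ and $T_{12}T_{21}=-1$.
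For two copies of this field separated by a gap $\ell$, the eigenvalues solve $T_{11}^2=-T_{12}T_{21}e^{2i\zeta\ell}$.
By Rouch\'e's theorem two of them lie within $O(e^{-\eta_0\ell})$ of $\zeta_0$.

At $\zeta_0$ itself, however, $\Phi\parallel e_2$ and $X\parallel e_1$ in the gap.
Crossing a copy reduces the angle between them by at most a fixed factor, and the angle increases outward beyond the copies.
So it is bounded below, uniformly in $x$ and $\ell$.

We turn to the theorem.
Propagators within a cell, and their inverses, have norm at most $e^{h|\eta|}\le e$.
They therefore change distances on the sphere by at most a factor $e^2$.
We write $\mathcal N_\varrho$ for the closed $\varrho$-neighbourhood on the sphere, and we identify vectors with their directions when measuring distances there.

{\it Forward step.}
The disc with centre $\mathbf c$ and radius $r\in[0,\pi]$ is $\{f^\dagger Hf\ge0\}$, where $H=\mathbf c\cdot\bm\sigma-\cos r\,I$.
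Write $(T_j^{-1})^\dagger HT_j^{-1}=\mathbf y\cdot\bm\sigma-y_0I$.
Equality of determinants gives $|\mathbf y|^2=y_0^2+\sin^2r$.
The image disc therefore has centre and radius
\begin{equation}\label{image}
\mathbf c'=\mathbf y/|\mathbf y|,\qquad r'=\arg\big(y_0+i|\sin r|\big)\in[0,\pi].
\end{equation}
Moreover $2|\mathbf y|\ge|\mathbf y|+|y_0|\ge e^{-2}\|H\|\ge e^{-2}$.
Thus (\ref{image}) involves only bounded quantities, and both the division and the argument are taken away from zero.
The computed $\mathbf c'$ and $r'$ have absolute errors at most $C\tau$, for all radii.

We take $\varepsilon/\tau$ so large that the errors of any one step total less than $\varepsilon/2$.
The stored discs then satisfy
\begin{equation}\label{incl}
\mathcal N_{3\varepsilon/2}(T_jD_{j-1})\subset D_j\subset\mathcal N_{5\varepsilon/2}(T_jD_{j-1}).
\end{equation}

{\it Part (a).}
By Duhamel's formula the first case reduces to the second, with $T'_j$ the cell matrices of $(U',\zeta')$.
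Let $g_0=e_1$ and $g_j=T_j'g_{j-1}$.
Then $g_M\parallel e_2$, and $g_j$ is within distance $\varepsilon$ of $T_jg_{j-1}$.
Induction using (\ref{incl}) gives $\mathcal N_{\varepsilon/2}(g_j)\subset D_j$ for $j\ge1$.
So the test is passed despite its rounding error.

{\it Backward step.}
Let $q,q^\perp$ be an orthonormal basis with $\mathbf n(q)$ the centre of $D_{j-1}$, and let $r$ be the radius of this disc.
Write the computed vector $T_j^{-1}f_j$ as $g=\alpha_1q+\alpha_2q^\perp$.
Its distance from the centre is $\vartheta=2\arctan|\alpha_2/\alpha_1|$.
If $\vartheta\le r$ we keep $f_{j-1}=g$. Otherwise we set
\begin{equation}\label{clip}
f_{j-1}=|g|\Big(\frac{\alpha_1}{|\alpha_1|}\cos\frac r2\;q+\frac{\alpha_2}{|\alpha_2|}\sin\frac r2\;q^\perp\Big),
\end{equation}
with $\alpha_1/|\alpha_1|=1$ if $\alpha_1=0$.
This vector lies on the boundary of the disc and differs from $g$ by at most $|g|(\vartheta-r)/2$.
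The computed $\alpha_1,\alpha_2$ are exact for a vector within $C\tau|g|$ of $g$, and the remaining operations add an error of the same size.
For $j=1$ we take $q=e_1$ and $r=0$, so $f_0\parallel e_1$ exactly.

Consequently every $f_j$ lies within $\varepsilon/2$ of $D_j$. For $j=M$ this follows from acceptance.
By (\ref{incl}), $f_j$ is within $3\varepsilon$ of $T_jD_{j-1}$, so $T_j^{-1}f_j$ is within $3e^2\varepsilon$ of $D_{j-1}$.
Hence
\begin{equation}\label{res}
|T_j^{-1}f_j-f_{j-1}|\le C\varepsilon|f_{j-1}| .
\end{equation}

{\it Part (b).}
On the cell $[x_{j-1},x_j]$, with propagator $T(x,x_{j-1})$, define
\begin{equation}
f(x)=T(x,x_{j-1})\Big[f_{j-1}+\frac{x-x_{j-1}}h\,(T_j^{-1}f_j-f_{j-1})\Big].
\end{equation}
This function is continuous on $[-L,L]$ and equals $f_j$ at $x_j$.
By (\ref{res}) it does not vanish, and $|f_x-Qf|\le(C\varepsilon/h)|f|$.

For a unit vector $q$, the real-linear map $(\alpha,V)\mapsto(\alpha+V)q$ from $\mathbb R\times su(2)$ to $\mathbb C^2$ satisfies $|(\alpha+V)q|^2=\alpha^2+\|V\|^2$.
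Both spaces have real dimension four, so the map is onto.
Therefore $f_x-Qf=(\alpha(x)+V(x))f$ with $|\alpha|,\|V\|\le C\varepsilon/h$.
The function $f\exp(-\int_{-L}^x\alpha)$ then solves (\ref{ZSs}) exactly for $\tilde U=U+V$.
It equals $e_1/\hat b$ at $-L$ and $e^{-\int\alpha}e_2$ at $L$.
So $\tilde a(\zeta)=0$ and $\tilde b=\hat b\,e^{-\int\alpha}$, up to the rounding of one division. This proves (\ref{T2}).

In Corollary~1, part (a) with $U'=U$ gives acceptance.
Part (b) gives $\tilde U$ with $W\le C(Ld+M\tau)\le s_k^2/20$.
Since $d\le s_k\eta_k/2$, the point $\zeta$ lies in the disc of Theorem~1 and must be the eigenvalue $\tilde\zeta$.
Now (\ref{C1}) follows from (\ref{T1}) and (\ref{T2}). $\square$

\medskip
{\it D. Proof of Theorem 3}. --
We rescale $x$ so that $h=1$.
The matrices $T_j$ now belong to $U_\gamma$, and $\|T_j^{\pm1}\|\le2$ near $\Omega$.
Put $T_{l,i}=T_l\cdots T_{i+1}$, with $T_{i,i}=I$, and
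\begin{equation}
\Phi_j=T_{j,0}\,e_1,\qquad X_j=T_{M,j}^{-1}e_2,\qquad A(\zeta)=\det(\Phi_j,X_j)=e^{-2i\zeta L}a(\zeta).
\end{equation}
At a zero of $a$ we have $\Phi_j=b_kX_j$ for all $j$.

We call the node $j$ {\it left $t$-stable} if $\|T_{l,i}\||\Phi_i|\le t|\Phi_l|$ for all $0\le i\le l\le j$.
We call it {\it right $t$-stable} if $\|T_{i,l}^{-1}\||X_i|\le t|X_l|$ for all $j\le l\le i\le M$.
A node with both properties is {\it $t$-stable}. Throughout, $t\ge16$.

\medskip\noindent{\bf Lemma 1.}
{\it For fixed $\zeta\in\Omega$ and unit vectors $f,g$, $\ \mathbb P(|\det(T_jf,g)|\le\epsilon)\le C\epsilon^2/\gamma^2$.}

{\it Proof.}
We may assume $\epsilon\le1/3$.
The integral of $\|Q\|$ over the cell is at most $1/10$, and $e^{1/10}-1<0.11$.
So $\|T_j-I\|\le0.11$.
By Duhamel's formula, the derivative of $T_j$ with respect to $Z_j$ in a direction $Y$ differs from $\gamma Y$ by at most $0.11\gamma\|Y\|$.

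Let $G(Z_j)=\det(T_jf,g)$.
If $|\det(f,g)|>1/2$, then $|G|>1/3$ and there is nothing to prove.
Otherwise $|\det(f^\perp,g)|\ge\sqrt3/2$.
Consider the plane $\Pi=\{Y\in su(2):Yf\perp f\}$, on which $Yf=zf^\perp$ with $|z|=\|Y\|$.
If $Z,Z'$ lie in the unit ball and $Z-Z'\in\Pi$, integration along the segment joining them gives
\begin{equation}
|G(Z)-G(Z')|\ge\gamma\big(\sqrt3/2-0.11\big)\|Z-Z'\|\ge\tfrac34\gamma\|Z-Z'\| .
\end{equation}
On each slice parallel to $\Pi$, the set $\{|G|\le\epsilon\}$ thus has diameter at most $8\epsilon/(3\gamma)$.
Fubini's theorem completes the proof. $\square$

\medskip\noindent{\bf Lemma 2.}
{\it For fixed $\zeta\in\Omega$, the probability that no node is $t$-stable is at most $CM^5(\gamma t)^{-4}$.}

{\it Proof.}
Fix $1\le i<l$, and let $g$ be the unit right singular vector of $T_{l,i}$ for its smaller singular value.
Then $|\Phi_l|\ge\|T_{l,i}\|\,|\det(\Phi_i,g)|$.
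If the pair $(i,l)$ violates left $t$-stability, then $|\det(T_i\Phi_{i-1},g)|\le2|\Phi_{i-1}|/t$.
The vectors $\Phi_{i-1}$ and $g$ are independent of $Z_i$, so by Lemma~1 this has probability at most $C(\gamma t)^{-2}$.
A violation by $(0,l)$ implies a violation by $(1,l)$ at level $t/4$.

Hence a given node $j$ fails to be left $t$-stable with probability at most $CM^2(\gamma t)^{-2}$.
This event depends only on $Z_1,\dots,Z_j$.
Since $\det(T_i^{-1}f,g)=\det(f,T_ig)$, the same bound holds for right stability, which depends only on $Z_{j+1},\dots,Z_M$.

Suppose that no node is $t$-stable.
Node $0$ is left stable and node $M$ is right stable, so there is a first node $j\ge1$ that is not left $t$-stable.
Then node $j-1$ is left $t$-stable, and hence not right $t$-stable.
Removing the factor $T_j$ from the violating pair $(i,j)$ shows that node $j-1$ is not left $(t/4)$-stable either.
These two failures at node $j-1$ are independent.
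We multiply their probabilities and sum over $j$. $\square$

\medskip\noindent{\bf Lemma 3.}
{\it Let node $j$ be $t$-stable, and let $\tilde T_i$ be any matrices with $\Lambda=\sum_i\|\tilde T_i-T_i\|\le1/(10t)$.
Define $\tilde\Phi_l$ and $\tilde X_l$ from them, using adjugates in place of inverses.
Then node $j$ is $3t$-stable for the new matrices, and
\begin{equation}\label{L3}
\frac{|\tilde\Phi_j-\Phi_j|}{|\Phi_j|},\ \frac{|\tilde X_j-X_j|}{|X_j|}\ \le\ e^{2t\Lambda}-1\le\min(3t\Lambda,\tfrac14).
\end{equation}}

{\it Proof.}
Put $w_m=\|\tilde T_m-T_m\|$.
We use the identity
\begin{equation}
\tilde T_{l,i}-T_{l,i}=\sum_{i<m\le l}T_{l,m}(\tilde T_m-T_m)\tilde T_{m-1,i}
\end{equation}
and the bound $\|T_{l,m}\||\Phi_{m-1}|\le2t|\Phi_l|$, valid for $l\le j$.
For $E_l=|\tilde\Phi_l-\Phi_l|/|\Phi_l|$ they give $E_l\le2t\sum_{m\le l}w_m(1+E_{m-1})$.
Hence $E_l\le e^{2t\Lambda}-1$.
For $E'_l=\|\tilde T_{l,i}\||\Phi_i|/|\Phi_l|$ they give $E'_l\le t+2t\sum_{i<m\le l}w_mE'_{m-1}$.
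Hence $E_l'\le te^{2t\Lambda}\le5t/4$.
The new stability level is at most $(5/4)^2(4/3)\,t\le3t$.
Taking the adjugate is a linear isometry of $2\times2$ matrices, so the right side is treated identically. $\square$
\medskip

Changing the potential by $W$ and the spectral parameter by $z$ gives $\Lambda\le C(W+M|z|)$.
We now fix, in this order,
\begin{equation}\label{par}
t=\frac{CM^{7/2}}{\gamma^2\sqrt p},\qquad r=\frac c{tM},\qquad\kappa=c\gamma\sqrt{\frac pM},\qquad\delta=c\kappa r^2 .
\end{equation}
Then $K\ge Ct/(\kappa\delta)$, and so $K$ also dominates $1/\delta$ and $t^2M/\kappa$.

{\it Two events.}
Take an $r$-net of $\Omega$, with at most $Ct^2M^2$ points.
By Lemma~2 every point of it has a $t$-stable node, except with probability $CM^7\gamma^{-4}t^{-2}\le p/2$.
By Lemma~3, every $\zeta\in\Omega$ then has a $3t$-stable node.

Next take a $\delta$-net of $\Omega$, with at most $C\delta^{-2}$ points.
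We require
\begin{equation}\label{net}
|A|\ge\kappa\delta\,|\Phi_j||X_j|\quad\text{at all points of this net and for all }j .
\end{equation}
For $j\ge1$ we have $A=\det(T_j\Phi_{j-1},X_j)$, where $\Phi_{j-1}$ and $X_j$ are independent of $Z_j$.
For $j=0$ we use $A=\det(T_1e_1,X_1)$ and $|X_0|\le2|X_1|$.
By Lemma~1, (\ref{net}) fails with probability at most $CM\kappa^2/\gamma^2\le p/2$.
From now on we assume both events.

{\it Local form of $A$.}
Fix $\zeta_*\in\Omega$ and a $3t$-stable node $j$ for it. Put
\begin{equation}
F(z)=\frac{A(\zeta_*+z)}{|\Phi_j(\zeta_*)|\,|X_j(\zeta_*)|}.
\end{equation}
For $|z|\le r$, Lemma~3 keeps $|\Phi_j|$ and $|X_j|$ between $3/4$ and $5/4$ of their values at $\zeta_*$, so $|F|\le2$.
Cauchy's estimate and the choice of $\delta$ give
\begin{equation}\label{tay}
|F(z)-F(0)-F'(0)z|\le C|z|^2/r^2\le\kappa|z|/8\qquad(|z|\le\delta).
\end{equation}
By (\ref{net}), $|F|\ge\kappa\delta/2$ at some point with $|z|\le\delta$.
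So if $|F(0)|<\kappa\delta/8$, then (\ref{tay}) forces $|F'(0)|\ge\kappa/4$.
In that case Rouch\'e's theorem shows that $F$ has exactly one zero $z_0$ in $|z|\le\delta$, counted with multiplicity.
By (\ref{tay}) again,
\begin{equation}\label{z0}
|z_0|\le8|F(0)|/\kappa .
\end{equation}
Taking for $\zeta_*$ a zero of $a$ proves part (a).

{\it Part (b).}
Let $\zeta_*=\tilde\zeta\in\Omega$ be a zero of $\tilde a$.
Then $\tilde\Phi_j$ and $\tilde X_j$ are parallel, and (\ref{L3}) gives $|F(0)|\le CtW<\kappa\delta/8$.
By (\ref{z0}) there is a zero $\zeta_k$ of $a$ with $|\zeta_k-\tilde\zeta|\le CtW/\kappa$.

Conversely, let $\zeta_*=\zeta_k\in\Omega$, so that $|F(z)|\ge\kappa|z|/8$ for $|z|\le\delta$.
On this disc node $j$ is $9t$-stable, so replacing $U_\gamma$ by $\tilde U$ changes $F$ by at most $CtW$.
Rouch\'e's theorem gives a zero $\tilde\zeta$ of $\tilde a$ with $|\tilde\zeta-\zeta_k|\le CtW/\kappa$.

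In both cases $\tilde\Phi_j(\tilde\zeta)=\tilde b\tilde X_j(\tilde\zeta)$ and $\Phi_j(\zeta_k)=b_kX_j(\zeta_k)$.
By (\ref{L3}), these vectors differ from $\Phi_j(\zeta_*)$ and $X_j(\zeta_*)$, respectively, by a relative amount at most $Ct(W+M|\tilde\zeta-\zeta_k|)$.
Hence $|\tilde b/b_k-1|\le Ct^2MW/\kappa\le KW$. $\square$

\medskip
{\it E. Proof of Corollary 2}. --
We keep $h=1$ and the two events of Section~D.
The cell matrices are exponentials of constant $2\times2$ matrices, so $\tau$ is a constant multiple of the unit roundoff.
This also covers the rounding of $\psi$ and of the $Z_j$.
We choose $\tau=c\Delta^2/(MK^2)$, which gives the stated number of bits.

Cover the disc $|\zeta|\le1/40$ by grid squares of side $d=c/(KM)$.
Run the disc sweep at each centre with $\varepsilon=Cd$, and discard the rejected squares.
Divide each remaining square into four and repeat.

By Theorem~2(a), a square containing a zero of $a$ is never discarded.
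By Theorems 2(b) and 3(b), every accepted centre lies within $CKMd$ of a zero $\zeta_k$.
This zero is in $\Omega$, and $\hat b$ approximates $b_k$ with relative error at most $CKMd$.
By Theorem~3(a) there are at most $CK^2$ zeros in $\Omega$.
So at most $CK^4M^2$ squares survive at each level.

Stop as soon as $CKMd\le z$, where $z=\Delta/K$. This takes $O(\log(K/\Delta))$ levels.
Centres near the same zero are now within $0.2/K$ of each other, and centres near different zeros are at least $0.8/K$ apart.
Keep one centre $\hat\zeta$ from each group.

It remains to compute $\rho_k=b_ke^{-2i\zeta_kL}/A'(\zeta_k)$.
Evaluate $A=(T_{M,0})_{11}$ at $\hat\zeta$ and $\hat\zeta+z$ by ordinary forward multiplication.
Each computed value is exact for matrices $\tilde T_i$ within $C\tau$ of $T_i$, and so equals $\det(\tilde\Phi_j,\tilde X_j)$.
In the normalization of $F$ with $\zeta_*=\zeta_k$, its error is at most $CtM\tau$ by Lemma~3.
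Since $|F'(0)|\ge\kappa/4$, the difference quotient approximates $A'(\zeta_k)$ with relative error at most
\begin{equation}
\frac C\kappa\Big(\frac{tM\tau}z+\frac z{r^2}\Big)\le C\Delta .
\end{equation}
Replacing $\zeta_k$ by $\hat\zeta$ in the exponential adds a relative error at most $CMz\le C\Delta$.
Dividing $\Delta$ by a constant completes the proof. $\square$

\begin{thebibliography}{99}
\bibitem{ZS} V.~E. Zakharov and A.~B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972).
\bibitem{NMPZ} S.~Novikov, S.~V. Manakov, L.~P. Pitaevskii, and V.~E. Zakharov, {\it Theory of Solitons: The Inverse Scattering Method} (Consultants Bureau, 1984).
\bibitem{BO} G.~Boffetta and A.~R. Osborne, J. Comput. Phys. {\bf 102}, 252 (1992).
\bibitem{GM} A.~Gelash and R.~Mullyadzhanov, {\it Direct scattering transform: catch soliton if you can}, arXiv:1912.00203.
\bibitem{MDG} I.~Mullyadzhanov, S.~Dremov, and A.~Gelash, {\it Numerical direct scattering transform for dark solitons}, arXiv:2608.26054.
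\bibitem{HK} S.~Hari and F.~R. Kschischang, J. Lightwave Technol. {\bf 34}, 3529 (2016).
\bibitem{Aref} V.~Aref, {\it Control and detection of discrete spectral amplitudes in nonlinear Fourier spectrum}, arXiv:1605.06328.
\bibitem{VPSC} A.~Vasylchenkova, J.~E. Prilepsky, D.~Shepelsky, and A.~Chattopadhyay, arXiv:1708.01144.
\bibitem{LW} L.~Liu and L.~Wang, {\it Numerical computation of the scattering data for the Zakharov--Shabat problem with general step-like data}, arXiv:2612.33077.
\bibitem{Vaibhav} V.~Vaibhav, {\it A Chebyshev spectral method for nonlinear Fourier transform: norming constants}, arXiv:1909.07126.
\bibitem{PW} P.~J. Prins and S.~Wahls, {\it Soliton phase shift calculation for the Korteweg--de Vries equation}, IEEE Access {\bf 7}, 122914 (2019).
\bibitem{NY} H.~Ni and L.~Ying, {\it Numerical stability of the inverse nonlinear fast Fourier transform on SU(2)}, arXiv:2612.03446.
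\bibitem{GH} I.~Gargantini and P.~Henrici, Numer. Math. {\bf 18}, 305 (1972).
\bibitem{God} S.~K. Godunov, A.~G. Antonov, O.~P. Kirilyuk, and V.~I. Kostin, {\it Guaranteed Accuracy in Numerical Linear Algebra} (Kluwer, 1993).
\bibitem{PD} B.~N. Parlett and I.~S. Dhillon, Linear Algebra Appl. {\bf 267}, 247 (1997).
\bibitem{BGKS} J.~Banks, J.~Garza-Vargas, A.~Kulkarni, and N.~Srivastava, Found. Comput. Math. {\bf 23}, 1959 (2023).
\bibitem{SSZ} R.~Shah, N.~Srivastava, and E.~Zeng, {\it Sparse pseudospectral shattering}, arXiv:2411.19926.
\bibitem{EKN} E.~N.~W. Epperly, D.~Kressner, and Y.~Nakatsukasa, arXiv:2610.38157, Sec.~14.3.
\bibitem{Klopp} F.~Klopp, J. Reine Angew. Math. {\bf 690}, 79 (2014).
\end{thebibliography}

\end{document}
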